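\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Global synchronization of coupled standard maps by arbitrarily small parameter perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of two standard maps with Pecora-Carroll coupling have shown that a local change of the nonlinearity parameter $K$ can raise the synchronizing fraction of initial conditions from about $0.7\%$ to about $7\%$, with exponentially distributed synchronization times. We prove that the fraction can be raised to $100\%$. For every $K>0$ there is a piecewise constant perturbation, of arbitrarily small amplitude and area, under which the maps synchronize unless the drive starts at one of four points. The synchronization times have an exponential tail. No bounded perturbation can remove the four exceptions or give a faster than exponential tail. At $K=6$, with no greater amplitude or area than in the simulations, the mean time can be made less than $27$ iterations, against a reported $326$. We also show that smooth, invertible, area-preserving perturbations give exact synchronization in finite time for all but an arbitrarily small fraction of initial conditions.
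\end{abstract}
\maketitle

\section{Introduction}

Regular islands and chaotic regions coexist in typical area-preserving maps, and orbits that linger near the islands produce slowly decaying statistics \cite{Zaslavsky}. Synchronization is affected as well. When two standard maps \cite{Chirikov} are coupled by the scheme of Pecora and Carroll \cite{PC}, both the occurrence and the speed of synchronization depend strongly on the initial condition \cite{Mahata,DMG}. Here synchronization means that the distance between the two states tends to zero, and its basin is the set of initial conditions for which this happens.

Das, Mahata and Gupte \cite{DMG} created a coherent structure by lowering $K=6$ to $4$ on a square covering $36\%$ of the phase space. The observed basin grew from about $0.7\%$ to about $7\%$, and a long-tailed distribution of synchronization times became exponential, with mean $326$. Using runs of $10^7$ iterations, Das \cite{Das} later found that a local perturbation of amplitude $0.35$ hastens synchronization in over $99\%$ of sampled cases, typically by a factor of about $100$ from unperturbed times of order $10^5$. These results are numerical and concern finite runs. Other schemes \cite{LG,AB}, based on the local control of chaos \cite{OGY,LDG}, act once the orbit has come near a chosen target. Time-dependent perturbations can direct a single orbit to a target \cite{Shinbrot}, and Vaidya and Mezi\'c \cite{VM} proved global controllability for a class of twist maps. We know of no proof of global synchronization for the coupled maps.

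The difficulty is that one time-independent parameter function must serve both maps. It is evaluated at each map's own state, so it has no access to the synchronization error. We show that such a function can nevertheless make the basin global and the tail exponential, for every $K>0$ and however small its amplitude and area. The results are analytical, and no simulations are used.

Section~\ref{sec:map} describes the coupled system, its obstructions to synchronization, and the ways in which it can be steered. Section~\ref{sec:coh} constructs a coherent structure with a global basin and bounds the mean synchronization time. Section~\ref{sec:smooth} treats smooth invertible perturbations, and Sec.~\ref{sec:conc} concludes.

\section{The coupled standard map}\label{sec:map}

Let $\T=\mathbb R/2\pi\Z$ and $X=\T^2$. We write $z=(Q,P)$, with $P$ vertical, and
\[
F_k(Q,P)=(Q+P+k\sin Q,\;P+k\sin Q).
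\]
A parameter perturbation replaces $K$ by a function $\kappa(Q,P)$ in both maps. The response has angle $R$ and receives the momentum of the drive at every step:
\begin{align}
P_{n+1}&=P_n+\kappa(Q_n,P_n)\sin Q_n,\qquad Q_{n+1}=Q_n+P_{n+1},\nonumber\\
R_{n+1}&=R_n+P_n+\kappa(R_n,P_n)\sin R_n.\label{system}
\end{align}
We denote normalized Lebesgue measure on $X$ or $X\times\T$ by $m$, and unnormalized length or area by $|\cdot|$. Differences of angles are measured on the circle unless lifted.

\subsection{Master stability function}

For $\kappa\equiv K$ the transverse Lyapunov exponent is the time average of $\ln|1+K\cos Q_n|$ \cite{DMG}. Since area is preserved, its phase space average for $K\ge1$ is
\[
\frac1{2\pi}\int_0^{2\pi}\ln|1+K\cos Q|\,dQ=\ln\frac K2 .
\]
This is Jensen's formula for $\frac K2w^2+w+\frac K2$, whose roots lie on the unit circle. It accounts for the sign change at $K=2$ seen in Ref.~\cite{DMG}. For $K>2$, a set of drive orbits of positive area is therefore transversally unstable.

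\subsection{Limits on the basin and on synchronization times}\label{sec:limits}

Fix an accuracy $\tau\in(0,1)$, such as $10^{-5}$. The synchronization time $T$ is the least $n$ such that $|R_j-Q_j|\le\tau$ for all $j\ge n$. Its average over all initial conditions is $\langle T\rangle$.

Every $F_k$ permutes the four points $E=\{0,\pi\}^2$. If $z_0\in E$ and $R_0=Q_0+\pi$, then $R_n=Q_n+\pi$ forever, whatever $\kappa$ is. We write $\Delta(z)$ for the distance from $z$ to $E$.

If $|\kappa|\le K_1$, then $\max\{|Q_n|,|P_n|,|R_n-\pi|\}$ grows by at most a factor $2+K_1$ per step. While it is below $1$ we have $|R_n-Q_n|>1$. Hence every bounded perturbation satisfies
\begin{equation}\label{lower}
m\{T>n\}\ge\pi^{-3}(2+K_1)^{-3n}.
\end{equation}

\subsection{Steering the drive and the response}

Fix an amplitude $0<\eta<\min\{K,\pi\}$ and put $I=(K-\eta,K+\eta)$. In this subsection the two maps may use arbitrary, separate sequences of parameters from $I$, called \emph{controls}. A controlled drive orbit satisfies
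\begin{equation}\label{rec}
Q_{n+1}+Q_{n-1}=2Q_n+k_n\sin Q_n\pmod{2\pi}.
\end{equation}

If $\sin Q_n\ne0$, changing $k_n$ moves both $Q_{n+1}$ and $P_{n+1}$. If $\sin Q_n=0$, then $P_{n+1}=P_n$. This gives an \emph{avoidance property}. After arbitrarily small successive changes of its controls, a finite orbit that starts with $\sin Q\neq0$ keeps $\sin Q\ne0$. Likewise, an orbit that starts off a finite union of horizontal circles can be kept off it.

\begin{lemma}\label{drive}
Let $A_n$ be the set of points reachable from $z\notin E$ in $n$ steps. Then $m(A_n)\to1$. Moreover, $z$ can be steered exactly to any point outside $E$.
\end{lemma}

\begin{proof}
Let $J_n$ be the projection of $A_n$ on the $Q$ circle, and $b_n(Q)$ the length of its vertical section. The kicks rotate each nonempty section and thicken it by $\eta|\sin Q|$ on both sides, to length at least $\min\{2\pi,b_n+2\eta|\sin Q|\}$. The shear $Q\mapsto Q+P$ preserves area, so
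\begin{equation}\label{gain}
|A_{n+1}|-|A_n|\ge\int_{J_n}\min\{2\pi-b_n(Q),\,2\eta|\sin Q|\}\,dQ .
\end{equation}
The shear also makes $|J_{n+1}|$ at least the length of any thickened section.

Since $z\notin E$, one of $\sin Q_0,\sin Q_1$ is nonzero. Thus $|A_3|>0$, and $|J_n|\ge|A_3|/2\pi$ for $n\ge3$. If no thickened section has full length, the right side of (\ref{gain}) is $2\eta\int_{J_n}|\sin Q|\,dQ$, which is bounded away from zero. But the left side tends to zero. Hence $|J_n|=2\pi$ for all large $n$. The right side is then at least $(\eta/\pi)\int_{X\setminus A_n}|\sin Q|\,dQ\,dP$, so $m(A_n)\to1$.

The coordinates $(Q_{n-1},Q_n)$ preserve area, and (\ref{rec}) is symmetric under time reversal. The backward reachable sets of a point outside $E$ therefore also tend to full measure, and eventually meet $A_n$.
\end{proof}

A \emph{cycle} is a periodic controlled orbit $\hat z_j=(\hat Q_j,\hat P_j)$, $j\in\Z/L\Z$, with controls $\hat k_j$ and with every $\sin\hat Q_j\neq0$. Its \emph{multiplier} is $\mu=\prod_j(1+\hat k_j\cos\hat Q_j)$. Solving (\ref{rec}) for the controls shows that any small change of the angles gives another cycle. Put
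\[
B_j=\{|Q-\hat Q_j|<\rho\},\qquad D_j=B_j\times\{|P-\hat P_j|<2\rho\}.
\]
For small $\rho$, uniformly among nearby cycles, the control
\begin{equation}\label{dead}
u_j(Q,P)=\frac{\hat k_j\sin\hat Q_j-(Q-\hat Q_j)-(P-\hat P_j)}{\sin Q}
\end{equation}
lies in $I$ on $\overline{D}_j$ and makes the next angle exactly $\hat Q_{j+1}$. A drive or response in $D_j$ can thus join the cycle in two steps.

For $K\le4$ there are cycles arbitrarily close to $(\pi,0)$. Choose $k_0=2-2\cos\omega\in I\cap(0,4)$ with $\omega/2\pi$ rational. Set $\hat Q_j=\pi+q_j$, where $q_j=t\cos(j\omega+\varphi)$ and $\varphi$ is chosen so that no $q_j$ vanishes. Equation~(\ref{rec}) holds with $\hat k_j=k_0q_j/\sin q_j$, which is in $I$ for small $t$. As $t\to0$, the multiplier of this \emph{small cycle} tends to $(1-k_0)^L$.

\begin{lemma}\label{merge}
For every $z_0\notin E$ and every $R_0$, some finite sequences of controls give $R_n=Q_n$.
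\end{lemma}

\begin{proof}
Suppose not. With response controls $k_n'$, lift the difference to the real line by
\[
d_{n+1}=d_n+k_n'\sin(Q_n+d_n)-k_n\sin Q_n .
\]
The function $d_n$ is continuous on the connected set $I^{2n}$ and avoids $2\pi\Z$. So $l_n=\lfloor d_n/2\pi\rfloor$ is independent of the controls.

Let $g(x)=x+K\sin x$ and
\[
S_+=\{x:g(y)\ge g(x)\ \text{for all }y\ge x\},\qquad
S_-=\{x:g(y)\le g(x)\ \text{for all }y\le x\}.
\]
These sets are closed and $2\pi$-periodic. They contain, respectively, the largest and the smallest preimage of every real number. As $g$ is Lipschitz, both have positive measure. By Lemma~\ref{drive}, for every large $n$ we can place $Q_n$ in either one.

Taking $k_n=k_n'=K$ gives $d_{n+1}-2\pi l_n=g(Q_n+u)-g(Q_n)$ with $0<u<2\pi$. This is nonnegative if $Q_n\in S_+$ and at most $2\pi$ if $Q_n\in S_-$. Hence $l_{n+1}=l_n$ for large $n$. After changing the lift, we have $0<d_n<2\pi$ for all large $n$ and all controls.

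Now steer the drive onto an infinite orbit $Q_n=\pi+q_n$ with $0<|q_n|\le1/4$. For $K\le4$ use a small cycle. For $K>4$ use the local stable manifold of the saddle $(\pi,0)$ of $F_K$, which is not vertical. Let the response copy the controls of the drive, so that
\[
d_{n+1}=d_n-2k_n\sin(d_n/2)\cos(q_n+d_n/2).
\]
If $d_n<\pi-1/2$ at some late time, the sequence then decreases to $0$. If $d_n>\pi+1/2$, it increases to $2\pi$.

On $|d-\pi|\le1/2$ the recursion is uniformly expanding, so at most one value of $d_n$ stays there forever. Suppose that ours does. Then $\sin R_n\ne0$ at some later time, for otherwise $R_n\equiv0$, $P_n\equiv0$ and $\sin Q_n\equiv0$. Changing the response control once, at that time, moves us off the exceptional value. We may therefore assume that $d_n$ tends to $0$ or $2\pi$.

For $K\le4$ the control (\ref{dead}) now merges the response with the drive. For $K>4$ the ratio of successive deviations from the limit tends to $1-K<0$, so $d_n$ leaves $(0,2\pi)$. Both are contradictions.
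\end{proof}

A \emph{step function} takes finitely many values in $I$, each on a polygonal set, that is, a finite union of polygons, segments and points.

\begin{lemma}\label{repel}
(a) There are $\ell\in\mathbb N$ and $s,\gamma\in(0,1)$ such that independent uniform controls give $\mathbb E\,\Delta(z_\ell)^{-s}\le\gamma\Delta(z_0)^{-s}$ for all $z_0\notin E$ near $E$.

(b) On some neighborhood of $E$ there is a step function $\kappa_E$ under which every $z\notin E$ leaves the neighborhood within $C(1+|\ln\Delta(z)|)$ steps.
\end{lemma}

\begin{proof}
We use Furstenberg's theorem in the following form \cite{Furstenberg,BL}. Take bounded, independent, identically distributed matrices $\mathsf A_i\in SL(2,\mathbb R)$. Suppose that the closed group generated by their support is noncompact and preserves no finite set of lines. Then $n^{-1}\mathbb E\ln|\mathsf A_n\cdots\mathsf A_1v|$ tends to a positive limit, uniformly in the unit vector $v$.

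Apply this to $D(F_{k'}F_k)$ at $e\in E$, a point fixed by every two-step map. Varying $k$ shows that the group contains a nontrivial vertical shear. It is therefore noncompact, and only the vertical line could belong to a finite invariant set. But the vertical unit vector acquires the horizontal component $2\pm k'$, which is not identically zero. So the theorem applies.

Write $\mathsf A_w$ for the derivative at $e$ along a word $w$ of controls. For some even length $\ell$ we have $\mathbb E\ln|\mathsf A_wv|\ge1$ for all $e$ and all unit $v$. Then $\mathbb E|\mathsf A_wv|^{-s}\le1-s+O(s^2)$. The nonlinear terms are $O(\Delta^2)$, and (a) follows.

By compactness there are also $\nu>1$ and a finite set of controls such that each $(e,v)$ admits a word of length $\ell$ with $|\mathsf A_wv|\ge\nu^\ell|v|$. Using these controls, and allowing the empty word, define the norms
\[
V_e(v)=\max_{|w|<\ell}\nu^{-|w|}|\mathsf A_wv| .
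\]
Some single control multiplies $V$ by at least $\nu$. Indeed, take the first letter of a maximizing word or, if that word is empty, the first letter of the expanding word. By continuity, a choice that is constant on finitely many sectors multiplies $V$ by a fixed factor greater than one. This persists for the nonlinear map near $E$, which proves (b).
\end{proof}

\section{A coherent structure with a global basin of synchronization}\label{sec:coh}

We return to system (\ref{system}), in which a single function $\kappa$ supplies all the controls.

\begin{theorem}\label{main}
Let $K>0$, let $\eta$ and $\tau$ be as above, let $N\ge1$ be an integer and let $a>1/N$. There is a step function $\kappa$ with $|\kappa-K|<\eta$ and $m\{\kappa\ne K\}<a$, and there are constants $C,b>0$ and $\theta<1$, such that
\begin{equation}\label{decay}
|R_n-Q_n|\le C\,\Delta(z_0)^{-b}\,\theta^n
\end{equation}
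for every $z_0\notin E$, every $R_0$ and every $n$. In particular $m\{T>n\}\le C'e^{-cn}$ for some $C',c>0$.

Moreover $\langle T\rangle\le2N+C_0\ln(2N)$, where $C_0$ depends only on $K$ and $\eta$. For $K=6$ and $\eta=2$,
\begin{equation}\label{six}
\langle T\rangle<2N+17+2\ln(2N).
\end{equation}
\end{theorem}

By Sec.~\ref{sec:limits}, no point of $E$ can be admitted and the tail cannot be faster than exponential. With $N=3$, Eq.~(\ref{six}) gives $\langle T\rangle<27$ on an area below $34\%$. With $N=101$ it gives $\langle T\rangle<230$ on an area below $1\%$.

The coherent structure will be a chain of small boxes around a cycle. We first find a suitable cycle, and then build a function that captures the drive in the chain and brings the response to it.

\subsection{A cycle that collects every response}

\begin{lemma}\label{cycle}
There is a cycle with $|\mu|<1$, whose momenta are distinct and outside $\pi\Z$, with the following property. While the drive follows it, every response can be steered onto it in a bounded number of steps.
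\end{lemma}

\begin{proof}
We first find a cycle $\Gamma$ with $|\mu|<1$. For $K\le1$ a small cycle will do. For $K>1$ take an $F_K$ orbit $z_{-2},\dots,z_1$ with $K\cos Q_0=-1$. A generic $P_0$ makes all four sines nonzero. By Lemma~\ref{drive} and avoidance, we can steer $z_1$ close to $z_{-2}$ with nonzero sines. Two controls of the form (\ref{dead}) return to $z_0$, and the resulting cycle has $\mu=0$. In either case, move $\Gamma$ slightly so that $\hat P_0\notin\pi\Z$.

Let the drive start at $\hat z_0$ and follow $\Gamma$ for two steps. The function $\sup_{k\in I}|\sin(R_0+\hat P_0+k\sin R_0)|$ is continuous and positive in $R_0$. The reachable values of $R_2$ therefore contain an arc whose length is bounded below. So every response can be steered into a fixed finite grid.

We merge the grid points with the drive one at a time, as one builds a synchronizing word for an automaton \cite{Cerny}. Lemma~\ref{merge} extends the drive orbit until the chosen response has merged. Responses already merged copy the controls of the drive, and the others use $K$. Finally steer the drive back to $\hat z_0$.

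By compactness, finitely many response control words bring all responses within $\rho/2$ of $\hat Q_0$ at the end of this orbit. They still bring them into $B_0$ after the small change of drive controls that makes all its sines nonzero. Apply (\ref{dead}) twice, and then go around $\Gamma$ enough times to make the total multiplier less than one in modulus, stopping at $\hat z_0$.

This is a cycle along which every response can be merged in one turn. By the same compactness argument and (\ref{dead}), nearby cycles collect every response as well. A generic small change of the angles makes the momenta distinct and outside $\pi\Z$.
\end{proof}

Fix this cycle. Let $L_r$ bound the number of steps needed to steer a response arbitrarily close to it, starting at any phase. Lemmas~\ref{drive} and \ref{repel}(b), compactness and (\ref{dead}) steer any $z\notin E$ onto the cycle in $O(1+|\ln\Delta(z)|)$ steps. Since $\Delta\ge|\sin Q|$, there are $\alpha,\beta\ge1$ such that
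\begin{equation}\label{time}
\big\lceil\alpha+\beta\ln(1/|\sin Q|)\big\rceil
\end{equation}
steps suffice to steer $z$ arbitrarily close to it. The constants $L_r,\alpha,\beta$ depend only on $K$ and $\eta$.

\subsection{Construction of the perturbation}

We pass from controls to step functions by a standard covering argument (compare \cite{Sussmann}). Suppose that each point of a compact set has a controlled orbit ending in an open target after at most $L'$ steps. Working backward along each orbit, choose small closed boxes around its points, each mapped by its control into the interior of the next, and the last into the target. The \emph{rank} of a box is the number of remaining steps. The first boxes of finitely many such chains cover the compact set.

At each point use the control of a box of least rank containing it, breaking ties in a fixed order. This is a step function, and the least rank falls at every step. The target is thus reached within $L'$ steps. The conclusion survives small errors in the maps and controls, since it rests on finitely many inclusions of compact sets in open sets.

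\emph{Step 1: the boxes of the structure.} As $|\mu|<1$, there are weights $w_j\in(0,1]$ and $\theta\in(0,1)$ with $|1+\hat k_j\cos\hat Q_j|w_j<\theta w_{j+1}$. Let $\varepsilon=(a-1/N)/3$ and $D=\bigcup_jD_j$. Choose $\rho$ so small that $m(D)<\varepsilon$, the momentum ranges of the $D_j$ are disjoint, and
\begin{equation}\label{contract}
|1+k\cos Q|\,w_j\le\theta w_{j+1}\qquad\text{for }Q\in B_j,\ k\in u_j(\overline D_j).
\end{equation}

\emph{Step 2: the rule for the response.} Apply the covering argument to the maps
\[
(R,j)\mapsto(R+\hat P_j+k\sin R,\;j+1),
\]
with target $\bigcup_jB_j\times\{j\}$. We obtain step functions $\phi_j$ on $\T$ and a number $\sigma_1>0$. They bring every response into the current $B_j$ within $L_r$ steps, provided the momenta stay within $\sigma_1$ of those of the cycle.

We will use $\phi_j(Q)$ near the circle $P=\hat P_j$, so we must ensure that this cannot hold the drive there. Let $\Sigma$ be the union of these circles. Suppose that three successive points $z_0,z_1,z_2$ lie on $\Sigma$, with controls $k,k'$ among the values of the $\phi_j$. Then $x=k\sin Q_0$ and $x'=k'\sin Q_1$ belong to a fixed finite set, and $Q_1-Q_0=\hat P_j$ for some $j$. The addition formula gives
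\[
(x/k)^2+(x'/k')^2-2(x/k)(x'/k')\cos\hat P_j=\sin^2\hat P_j\ne0 .
\]
Multiplying all the $\phi_j$ by $\lambda$ multiplies the left side by $\lambda^{-2}$. Some $\lambda$ arbitrarily close to $1$ therefore violates all of these finitely many equations. We make this change. By compactness, no orbit of the rule then has three successive points in sufficiently thin strips around $\Sigma$.

\emph{Step 3: a small set that meets every orbit.} We use the marker construction of ergodic theory \cite{Krieger}. The points of period less than $N$ under $F_K$ form a closed null set, because $F_K$ is analytic and has a saddle. Cover them by an open polygonal set $Y$ with $m(Y)<\varepsilon$. Cover $X\setminus Y$ by finitely many open rectangles $U_i$, each disjoint from its first $N-1$ images. Put
\[
W_0=\emptyset,\qquad W_i=W_{i-1}\cup\Big(U_i\setminus\bigcup_{|j|<N}F_K^jW_{i-1}\Big).
\]
The final set $W$ is disjoint from its first $N-1$ images, so $m(W)\le1/N$. Its boundary is null. Every point outside $Y$ lies in some $F_K^jW$ with $|j|<N$. Applying this to $F_K^{N-1}z$ shows that every $F_K$ orbit meets $W\cup Y$ within $2N-2$ steps.

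\emph{Step 4: the rule for the drive.} Let $O$ consist of open squares of small half-side $r$ around the points of $E$. Let $H$ consist of open strips around $\Sigma$, as thin as Step 2 requires and with $m(H)\le r^2$. For small $r$ these sets are disjoint, and no $F_k$ takes a point of one into the other. On $Z=O\cup H$ the \emph{local rule} is $\kappa_E$ on $O$ and $\phi_j$ on the $j$th strip.

The image $Z'$ of $Z$ under this rule has null boundary and measure $O(r^2)$. Choose a compact polygonal set $M$, disjoint from $Z$, such that
\[
M\supset(W\cup Y\cup Z')\setminus Z,\qquad m(M)\le1/N+\varepsilon+O(r^2).
\]
Every point of $M$ can be steered into $D$ in at most $L_d=O(\ln(1/r))$ steps. By avoidance, this can be done without touching $\Sigma$. The covering argument gives ranked boxes disjoint from $\Sigma$. We also apply it, for each $i<L_d$, to the compact part of $M$ on which (\ref{time}) is at most $i$, and pool all the boxes. The least rank on $M$ is then bounded by (\ref{time}). Call the resulting step function $\kappa_G$.

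\emph{Step 5: reducing the area.} There is $\delta>0$ such that the controls of these boxes may be changed by less than $\delta$ without harm. Where $|\sin Q|\ge t$, such changes sweep the next angle through an arc of length at least $2\delta t$. Fix finitely many vertical circles with gaps less than $\delta t$. By subdividing and adjusting $\kappa_G$, we send $M\cap\{|\sin Q|\ge t\}$ into arbitrarily thin strips around them. The rest of $M$ has measure at most $t$. We can thus make the image of $M$ have measure less than $r^2/L_d$.

A piecewise area-preserving map does not increase the area of a set. Starting with $G_0=M$, we can therefore choose polygonal sets $G_i$, $1\le i<L_d$, such that $G_i$ contains the part of the image of $G_{i-1}$ outside $D$, has least ranks at most $L_d-i$, and has measure less than $r^2/L_d$. Put $G=\bigcup_{i\ge0}G_i$. Then $m(G\setminus M)<r^2$. Under $\kappa_G$, an orbit starting in $G$ stays there until it enters $D$, which takes at most $L_d$ steps.

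\emph{Step 6: the rule inside the structure.} Choose $\sigma<\min\{\sigma_1,2\rho\}$ so that the strips $|P-\hat P_j|<\sigma$ lie in $H$ and miss $G$. Take $0<h<\min\{\rho,\sigma/2,\tau/2\}$ and define the cores $B_j^h=\{|Q-\hat Q_j|\le hw_j\}$.

On $D_j$, for $Q$ outside the core, let $\kappa_D$ be a step approximation of $u_j(Q,P)$, fine enough to put the next angle in $B_{j+1}^h$. For $Q$ in the core let $\kappa_D$ depend on $P$ alone. There we take a step approximation of $u_j(\hat Q_j,P)$, using values of that function, which sends $\hat Q_j$ within $(1-\theta)hw_{j+1}$ of $\hat Q_{j+1}$. By (\ref{contract}) it sends the whole core into $B_{j+1}^h$.

Thus the next angle $Q'$ lies in the next core for every point of $D_j$. Since $P'=Q'-Q$, we have $|P'-\hat P_{j+1}|<h+\rho<2\rho$. So $D_j$ is mapped into $D_{j+1}$.

Finally define
\[
\kappa=\begin{cases}
\kappa_D&\text{on }D,\\
\kappa_G&\text{on }G\setminus D,\\
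\text{the local rule}&\text{on }Z\setminus(D\cup G),\\
K&\text{elsewhere.}
\end{cases}
\]
This is a step function, and $m\{\kappa\neq K\}\le1/N+2\varepsilon+O(r^2)<a$ for small $r$.

\subsection{Synchronization times}

Let $z_0\notin E$. The drive follows $F_K$ until it first enters $D\cup G\cup Z$, at a point $z'$ and a time at most $2N-2$. An orbit that leaves $H$ or $O$ under the local rule lands in $M$. From $H$ the drive therefore reaches $D\cup G$ within two steps, and from $O$ within $C(1+|\ln\Delta(z')|)$ steps. From $G$ it enters $D$ within $L_d$ steps, and it never leaves.

From the second step after entry into $D$, the momentum stays within $2h<\sigma$ of the cycle. The response shares this momentum, so its state is outside $G$. It follows $\phi_j$ until it enters the current $B_j$, which takes at most $L_r$ steps. One step later it is in the same core as the drive.

From then on $|R_n-Q_n|\le2h<\tau$. In the cores the two maps use the same parameter, because it depends only on their common momentum. By (\ref{contract}), $|R_n-Q_n|/w_j$ is multiplied by at most $\theta$ at each step. The time before this contraction begins is $O(1+|\ln\Delta(z_0)|)$, which proves (\ref{decay}). The tail bound follows from $m\{\Delta<t\}=O(t^2)$.

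For the mean, note that $z'$ has density at most $2N-1$ with respect to $m$, since $F_K$ preserves area. Also $m\{|\sin Q|<t\}\le t$. The mean of $\ln(1/|\sin Q|)$ at $z'$ is therefore at most
\[
\int_0^\infty\min\{1,(2N-1)e^{-u}\}\,du=1+\ln(2N-1).
\]
If $z'\in D\cup M$, the further time to reach $D$ is bounded by (\ref{time}). The other entry points form a set of measure $O(r^2)$, on which this time is $O(\ln(1/r)+|\ln\Delta|)$. They contribute $O(Nr^2\ln(1/r))$. Adding the stages gives
\[
\langle T\rangle\le(2N-2)+(\alpha+1)+\beta\big(1+\ln(2N-1)\big)+(L_r+3)+O\big(Nr^2\ln(1/r)\big).
\]
For small $r$ we obtain
\begin{equation}\label{mean}
\langle T\rangle<2N+\alpha+\beta+L_r+2+\beta\ln(2N),
\end{equation}
which proves the general bound in Theorem~\ref{main}.

\subsection{The case $K=6$}

It remains to show that $L_r=7$, $\alpha=6$ and $\beta=2$ are admissible for $I=(4,8)$. These constants only concern getting arbitrarily close to the cycle, so we may also use the controls $4$ and $8$.

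Take the cycle of period two with angles $7\pi/12$ and $17\pi/12$. Its momenta are $\mp5\pi/6$, both controls equal $(5\pi/3)/\sin(7\pi/12)\approx5.42$, and its multiplier is about $(-0.403)^2$.

For either map, let $s_n$ be the largest modulus of the sine among angles reachable at time $n$. The next reachable angles contain an arc of length $4s_n$, so
\begin{equation}\label{double}
s_{n+1}\ge\sin\big(\min\{2s_n,\pi/2\}\big).
\end{equation}

\emph{The response.} If $s_0\le0.05$, the control $4$ puts $R_1$ within $0.251$ of $\pm5\pi/6+\pi\Z$, and $s_1>0.26$. Otherwise (\ref{double}) gives $s_1>0.099$. In both cases $s_2,\dots,s_5$ exceed $0.196$, $0.38$, $0.68$ and $0.97$. At time $6$ an arc longer than $\pi$ is reachable. It contains a point $y\in\pi\Z$ and one of $y\pm\pi/2$. With control $8$ their lifted images differ by at least $8-\pi/2>2\pi$. Every angle is thus reachable at time $7$, and $L_r=7$.

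\emph{The drive.} By (\ref{double}), $s_{n+1}\ge2s_n\sin1\ge e^{1/2}s_n$ if $s_n<1/2$, and $s_{n+1}\ge\sin1>\pi/4$ otherwise. A point with $|\sin Q|\ge\pi/4$ is therefore reachable within $\lceil2\ln(1/s_0)\rceil$ steps. Restart the clock there.

Now $Q_1$ ranges over an arc $J$ of length $\pi$, and $Q_2=2Q_1+k\sin Q_1-Q_0$. The points so reached at time $2$ have area $\int_J4|\sin y|\,dy=8$ and vertical sections of length $b\le\pi$.

None of these sections is empty. To see this, we may assume by symmetry that $\pi/2\in J$, so that $2y+k\sin y$ takes the value $\pi+8$. The arc also contains $\pi/4$ or $5\pi/4$, where the controls $4$ and $8$, respectively, give a value below $4.4$. The range is thus longer than $2\pi$.

As in Lemma~\ref{drive}, the area reachable at time $3$ is at least
\[
\int_0^{2\pi}\min\{2\pi,b+4|\sin Q|\}\,dQ\ge\int_0^{2\pi}\Big[4|\sin Q|+\Big(2-\frac4\pi\Big)b\Big]dQ=32-\frac{32}\pi>2\pi^2 .
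\]
This is more than half the torus. On the cycle $|\sin\hat Q_j|>\pi/4$, so by time reversal the same bound holds for three backward steps from a cycle point. The two sets meet, and six steps suffice. Hence $\alpha=6$ and $\beta=2$, and (\ref{mean}) becomes (\ref{six}). This completes the proof of Theorem~\ref{main}.

\section{Smooth perturbations: exact synchronization in finite time}\label{sec:smooth}

The perturbation above, like that of Ref.~\cite{DMG}, has unit Jacobian on each piece but gives a noninvertible map. This allows a small region to attract orbits, an effect known as quasi-dissipation \cite{quasi}. We now show that nearly global synchronization does not need it. If $\kappa$ is a smooth function of $Q$ alone, the drive is a Hamiltonian kicked rotator and an area-preserving diffeomorphism.

\begin{theorem}\label{smooth}
For every $K>0$ and $\eta>0$ there are $C,c>0$ with the following property. For every $\varepsilon>0$ there is a $C^\infty$ function $\kappa(Q)$ with $|\kappa-K|<\eta$ such that
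\[
m\{R_n\ne Q_n\}\le\max\{Ce^{-cn},\varepsilon\}\qquad\text{for all }n.
\]
\end{theorem}

The function $Q+\kappa(Q)\sin Q$ will have flat segments, a device familiar from the control of one-dimensional maps \cite{GZ}. We first study controls that are random in time, and then freeze the randomness into a function of $Q$.

\begin{proof}
\emph{A random process.} For small $Q_*>0$, the angle of $F_K^2(Q_*,0)$ lies in $(Q_*,\pi)$. Decrease $\eta$ and choose a short open arc $J$ around $Q_*$ so that
\begin{equation}\label{exclude}
\text{no controlled drive orbit has }Q_{i-1},\,Q_i,\,Q_{i+2}\in J.
\end{equation}
Put $c_*=Q_*+K\sin Q_*$ and $k_*(Q)=(c_*-Q)/\sin Q$. Shorten $J$ so that $\sin Q\ne0$ and $k_*\in I$ on $\overline J$.

Take the initial condition with law $m$. At each step the drive and the response draw independent \emph{labels}, each consisting of a fair coin and a uniform value in $I$. If the angle is in $J$ and the coin shows heads, the control is $k_*$ and we call the step \emph{flat}. Otherwise the uniform value is used. A flat step at time $n$ produces the angle $P_n+c_*$. Let $t_*$ be the first time at which both steps are flat. Then $R_{t_*+1}=Q_{t_*+1}$.

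\emph{The tail of $t_*$.} We use the drift argument of Ref.~\cite{HM}, which has also been applied to mixing in randomized standard maps \cite{LS}. Let $\Psi=\Delta^{-s}$. Near $E$ no step is flat, and everywhere $\Psi$ changes by a bounded factor per step. Lemma~\ref{repel}(a) therefore gives a constant $b>0$ such that
\[
\mathbb E[\Psi(z_{i\ell})\mid z_0]\le\gamma\Psi(z_0)+b\qquad\text{for all }i\ge1.
\]
By Lemmas~\ref{drive} and \ref{merge}, from any state with $z\notin E$ some controls put both angles in $J$ at the same time. The same holds for nearby states and controls. By compactness there are $i$ and $p>0$ such that $t_*<i\ell$ with probability at least $p$ whenever $\Psi\le2b/(1-\gamma)$.

Let $\zeta=p/2b$. Consider the quantity that equals $1+\zeta\Psi$ up to time $t_*$ and zero afterwards. Its conditional mean after $i\ell$ steps is at most
\[
1-\tfrac p2+\zeta\gamma\Psi\quad\text{if }\Psi\le\tfrac{2b}{1-\gamma},\qquad
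1+\zeta\tfrac{1+\gamma}2\Psi\quad\text{otherwise}.
\]
In their respective ranges, both are at most a fixed fraction, less than one, of $1+\zeta\Psi$. Since $\Psi$ is integrable,
\begin{equation}\label{annealed}
\Pr(t_*\ge n)\le C_1e^{-2cn}
\end{equation}
for some $C_1,c>0$.

\emph{No angle is repeated.} We claim that almost surely the angles $Q_n,R_n$, $0\le n\le t_*$, are distinct and avoid any given finite set. Call $Q_{-1}=Q_0-P_0$, $Q_0$, $R_0$ and the outputs of nonflat steps \emph{free}. Fix a finite pattern of flat steps. Up to constants, every angle is an integer linear form in the free angles, which we order by time, with the drive first. Each nonfree angle is $P_n+c_*$, and each $n<t_*$ is used at most once.

We check by induction that the forms of the $P_n$ are nonzero, distinct, and different from any single free angle. If $Q_n$ is free, then $P_n=Q_n-Q_{n-1}$ has last term $+Q_n$ and at least one earlier term. Otherwise $Q_n=P_{n-1}+c_*$, so $P_n=c_*-Q_{n-2}$, and there are two cases.

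If $Q_{n-2}$ is free, the form of $P_n$ is the single term $-Q_{n-2}$. If not, the drive steps at $n-3$ and $n-1$ are flat, so $Q_{n-3}$ is free by (\ref{exclude}). Then $P_n=-P_{n-3}$ has last term $-Q_{n-3}$ and at least one earlier term. In all cases the form determines $n$, as required.

Each angle, and each difference of two angles, is thus a nonzero form. Given the earlier free angles, a free angle has a continuous distribution, provided the angle from which it was produced has nonzero sine. Conditioning on everything before the last variable of a form proves both this proviso and the claim, by induction in time.

\emph{Freezing the labels.} Divide $\T$ into short arcs, with the endpoints of $J$ among the division points. Give each arc an independent label and define $\kappa$ on it by the rule above. Multiply $\kappa-K$ by smooth cutoffs that vanish near the division points and equal one outside thin margins around them. This gives a random smooth function with values in $I$.

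Couple its orbits to the random process by giving each arc, on its first visit, the label drawn at that step. The two evolutions agree until an arc is used twice or a margin is hit. Fix $n_1$. By the claim, the probability $\delta$ that this happens by time $\min\{n_1,t_*\}$ is as small as we please, if first the arcs and then the margins are short enough. Equal angles remain equal under (\ref{system}). Averaging over $\kappa$ and using (\ref{annealed}) therefore gives, for small $\delta$,
\[
\mathbb E\sum_{n=0}^{n_1}e^{cn}\,m\{R_n\ne Q_n\}\le\frac{C_1}{1-e^{-c}}+\delta\sum_{n=0}^{n_1}e^{cn}\le\frac{C_1}{1-e^{-c}}+1=:C .
\]
Some $\kappa$ thus satisfies $m\{R_n\neq Q_n\}\le Ce^{-cn}$ for all $n\le n_1$. This measure is nonincreasing in $n$, and $C$ is independent of $n_1$. Choosing $n_1$ with $Ce^{-cn_1}\le\varepsilon$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

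The enhancement of synchronization observed in Ref.~\cite{DMG} can be made complete. For every $K>0$, a piecewise constant perturbation of arbitrarily small amplitude and area synchronizes every response with every drive that starts outside four points. Those points are unavoidable, and the exponential form of the tail matches the lower bound (\ref{lower}). On a perturbed area $a$, the mean time can be kept below $2/a+O(\ln(2/a))$. Smooth Hamiltonian perturbations achieve exact synchronization on a basin of measure arbitrarily close to one.

The cost is spatial resolution. Our step functions both raise and lower $K$, and we have not bounded the number of their pieces. The theorems make no claim about the single square of Ref.~\cite{DMG}. The smooth perturbations are small in amplitude, but they are not localized and their derivatives are large. It remains open whether Theorem~\ref{smooth} holds with $\varepsilon=0$, and whether a similar construction can remove the phase slips found in coupled blinking vortex maps \cite{DMG}.

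\end{document}
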